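\documentclass[11pt]{llncs}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{times}
\usepackage{tikz}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Cubic Partial Cubes from the Walls of a Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that every simplicial arrangement of lines or pseudolines in the projective plane gives rise to a cubic partial cube. The proof treats lines and pseudolines together, and it produces a partial cube from non-simplicial arrangements as well. Instead of extending the arrangement, it erases all curves except those that bound one cell.
\end{abstract}

\section{Introduction}

A graph is a {\em partial cube}~\cite{GraPol,Djo} if we can assign bitvectors to its vertices so that the length of a shortest path always equals the Hamming distance between the bitvectors at its ends. Such graphs are plentiful, but the {\em cubic} ones, with three neighbors at each vertex, are hard to come by~\cite{KlaShp}. The even prisms were the only known infinite family until Eppstein~\cite{Epp06} obtained nine more from {\em simplicial arrangements}, systems of lines or pseudolines that cut the projective plane into triangles~\cite{Gru}. His construction lifts an arrangement $A$ to the sphere and takes the dual graph $C_A$. His main theorem (Theorems 1 and~4 of~\cite{Epp06}) says that $C_A$ is always a partial cube, and that for simplicial $A$ it is cubic, with two vertices per triangle.

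The difficulty is to join two given cells by a path that crosses no curve twice. For lines, a straight segment does this. For pseudolines, Eppstein obtains a substitute from the theorem of Goodman, Pollack, Wenger, and Zamfirescu~\cite{GPWZ} that every arrangement extends to a {\em spread}, an infinite family with a pseudoline through every two points. It would be enough to add one pseudoline, using Levi's enlargement lemma~\cite{Lev}; Schaefer's short proof of that lemma~\cite{Sch} draws a tentative curve and repeatedly reroutes it across the disks that it bounds together with the given pseudolines. Alternatively, one can convert the arrangement into an oriented matroid~\cite{FolLaw} and apply the distance formula for tope graphs~\cite[Section~4.2]{BLSWZ}.

Closer to our approach is the standard idea of building the path one step at a time, always leaving the current cell across a curve that separates it from the destination. Arroyo, McQuillan, Richter, and Salazar~\cite[Lemma~2.2 of the arXiv version]{AMRS} do this in the Euclidean plane, and take the existence of such a step as evident. Albenque and Knauer~\cite[Theorem~11]{AlbKna} obtain the step, for arrangements of Jordan curves, by considering only the curves that bound the current cell. However, they work under the hypothesis that intersections of sides of curves are connected, which would still have to be verified for pseudolines.

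In this paper we prove directly that the step exists. After erasing the curves that do not bound the current cell, we may use any remaining curve that separates it from the destination, and we find one by looking along a single arc. No curve is added or rerouted, there are no disks to analyze, and no general position is needed. Some of the ingredients are familiar: besides~\cite{AlbKna}, Habert and Pocchiola~\cite{HabPoc} also restrict attention to the pseudolines around a cell, and the rerouting proofs also rely on following a pseudoline that the others cross only once. What we contribute is the short proof of Lemma~\ref{lem:wall}, which we have not found elsewhere.

\section{Preliminaries}

A {\em pseudoline} is a non-contractible simple closed curve in the projective plane. An {\em arrangement} is a finite nonempty set of pseudolines in which every two have exactly one common point, and cross there. Line arrangements are a special case, and any number of pseudolines may pass through one point. An arrangement is {\em simplicial} if each region that it cuts out is a triangle, with its sides on three different pseudolines.

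We lift an arrangement $A$ to the sphere by the covering map that identifies each point $x$ with its antipode $-x$. Each pseudoline lifts to one simple closed curve, and from now on {\em curve} means one of these lifts. A curve has two open {\em sides}, and it {\em separates} two points or sets if they lie on opposite sides. The crossing points cut the curves into open arcs called {\em edges}; if there is only one curve, we count it as a single edge. The {\em cells} are the components of the complement of the curves, and a {\em wall} of a cell is a curve that contains an edge of its boundary. The graph $C_A$ has the cells as its vertices, two cells being adjacent when they share an edge. For lines, the curves are great circles, so $C_A$ is also the dual of an arrangement of planes through the origin of $\mathbb{R}^3$, as in~\cite[Theorem~1]{Epp06}.

We use two basic facts. The first holds for every graph drawn on the sphere as a union of cycles~\cite[Chapter~2]{MohTho}, and is needed to form the dual graph in the first place.

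\begin{itemize}
\item[(a)] The boundary of a cell consists of one or more edges and their endpoints. Each edge bounds exactly two cells, which are separated by the curve containing that edge.
\item[(b)] If $x$ and $y$ lie on edges of the same curve $\ell$, then some arc of $\ell$ from $x$ to $y$ meets each other curve at most once.
\end{itemize}

\noindent
For (b), note that $x$ and $-x$ cut $\ell$ into two halves. Each half projects to one trip around the pseudoline, so it meets each other curve exactly once, and one of the halves contains~$y$. Finally, because sides are open, a boundary point of a cell lies on the same side as the cell of every curve that does not pass through that point.

\section{Partial Cubes from Pseudoline Arrangements}

We begin by showing that a step toward the destination is always available.

\begin{lemma}
\label{lem:wall}
If $c$ and $d$ are distinct cells, then some wall of $c$ separates $c$ from $d$.
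\end{lemma}

\begin{proof}
Erase every curve that is not a wall of $c$ (Figure~\ref{fig:wall}). The boundary of $c$ is untouched, so $c$ is still a cell, and $d$ lies in a different cell $d'$. We work in this smaller arrangement. Choose a point $y$ on an edge of $d'$, and let $\ell$ be the curve through $y$. Since $\ell$ was not erased, it also contains a point $x$ on an edge of $c$. Join $x$ to $y$ by the arc of $\ell$ given by~(b).

If this arc meets no other curve, then $c$ and $d'$ share an edge of $\ell$, and $\ell$ separates them by~(a). Otherwise, the arc crosses some curve $m$ exactly once. Then $m$ separates $x$ from $y$, and therefore $c$ from $d'$. In both cases the separating curve was not erased, so it is a wall of~$c$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\fill[black!12] (0,0)--(2,0)--(1,1.4)--cycle;
\fill[black!12] (2,0)--(6,0)--(6,-1.4)--(3,-1.4)--cycle;
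\draw (-1.5,0)--(6,0) node[right]{$\ell$};
\draw (-1,-1.4)--(1.4,1.96);
\draw (3,-1.4)--(0.6,1.96) node[left]{$m$};
\draw[dashed] (3.4,1.96)--(4.8,-1.4);
\draw[dashed] (-1.5,-0.9)--(6,-0.55);
\draw[line width=1.8pt] (1,0)--(3.2,0);
\fill (1,0) circle (2.2pt) node[below=2pt]{$x$};
\fill (3.2,0) circle (2.2pt) node[above=2pt]{$y$};
\node at (1,0.55) {$c$};
\node at (5.4,-1) {$d$};
\end{tikzpicture}
\caption{The second case of Lemma~\ref{lem:wall}, on a patch of the sphere. Erasing the dashed curves leaves $c$ unchanged and enlarges $d$ to the shaded cell $d'$ at lower right.}
\label{fig:wall}
\end{figure}

\begin{theorem}
\label{thm:pcube}
For every arrangement $A$ of lines or pseudolines in the projective plane, $C_A$ is a partial cube.
\end{theorem}

\begin{proof}
Label each cell with one bit per curve, recording the side on which it lies. The Hamming distance $h(c,d)$ between two labels is then the number of curves separating $c$ from $d$. Two adjacent cells are separated by the curve containing their shared edge, and by no other, since no other curve meets that edge. Thus each step in $C_A$ changes exactly one bit, and a path from $c$ to $d$ needs at least $h(c,d)$ steps.

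Conversely, if $c\ne d$, step out of $c$ across the wall given by Lemma~\ref{lem:wall}. This reduces the Hamming distance to $d$ by one. We can repeat this as long as we are not at $d$, so we reach $d$ in exactly $h(c,d)$ steps.
\end{proof}

\begin{theorem}
\label{thm:cubic}
If $A$ is a simplicial arrangement of lines or pseudolines with $t$ triangles, then $C_A$ is a planar cubic partial cube with $2t$ vertices.
\end{theorem}

\begin{proof}
The graph $C_A$ is a partial cube by Theorem~\ref{thm:pcube}, and it is planar because it is dual to a graph drawn on the sphere. Each triangle of $A$ is a disk, so it lifts to two triangles, giving $2t$ cells. The three edges of a cell lie on different curves, so crossing them changes three different bits and leads to three distinct neighbors.
\end{proof}

\section{Conclusions}

We have proved Eppstein's theorem from the Jordan curve theorem and the basic incidences of plane graphs, without enlarging the arrangement. Applied to the known simplicial arrangements~\cite{Gru}, Theorem~\ref{thm:cubic} gives the same infinite families and sporadic examples of cubic partial cubes as in~\cite{Epp06}.

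The antipodal symmetry entered the proof of Theorem~\ref{thm:pcube} only through fact~(b). That fact is immediate for pseudolines in the Euclidean plane that cross pairwise at most once, so the same argument applies to the weak pseudoline arrangements of~\cite{Epp04}, and it justifies the step taken in~\cite{AMRS}. It does not, however, address Eppstein's questions about how many cubic partial cubes are nonplanar or otherwise fail to come from an arrangement.

\raggedright
\end{document}
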